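\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ques}[dfn]{Question}
\theoremstyle{plain}
\newtheorem{tm}[dfn]{Theorem}
\newtheorem{fact}[dfn]{Fact}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{clm}{Claim}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFR}{\mathrm{ZFR}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ss}{\mathcal S}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\cut}{\setminus}
\newcommand{\sats}{\models}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\dom}{\mathrm{dom}}
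\newcommand{\crit}{\mathrm{cr}}
\newcommand{\trancl}{\mathrm{trancl}}

\begin{document}
\title{Reinhardt cardinals and embeddings of $V[G]$ into $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assume $\ZF(j)$, where $j:V\to V$ is elementary and nontrivial. We construct a
model $U$ of $\ZF$ and a set-generic extension $U[G]\neq U$ such that $j$
extends to an elementary embedding of $U[G]$ into $U$. The extension even has a
new $\om$-sequence of elements of $U$. So if Reinhardt cardinals are consistent,
the hypothesis ``$G$ adds a set of ordinals'' cannot be removed from
Schlutzenberg's theorem that there is no elementary $V[G]\to V$.

For embeddings of $V[G]$ into a transitive class $M\sub V$, a counterexample is
equiconsistent with a measurable cardinal, and $G$ can add a set of sets of
ordinals. We also show that Reinhardt cardinals, unlike super Reinhardt
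cardinals, can be created by set forcing.
\end{abstract}

\section{Introduction}

By Kunen \cite{kunen}, $\ZFC$ refutes the existence of a nontrivial elementary
$j:V\to V$. Woodin proved the same for $j:V[G]\to V$, where $G$ is set-generic
over $V$; see \cite[Theorem 5]{hkp}. Hamkins, Kirmayer and Perlmutter ask in
\cite[\S7]{hkp} whether an embedding of the latter kind can exist without $\AC$.
For $G\in V$, this is the consistency problem for Reinhardt cardinals. For
$G\notin V$, the strongest earlier result known to us is the following.

\begin{fact}[Schlutzenberg {\cite[Lemma 2.2, Theorem 2.3]{schl}}]\label{fact:schl}
Assume $\ZF$. Let $G$ be set-generic over $V$, let $M\sub V$ be transitive, and
let $j:V[G]\to M$ be an elementary embedding which is a class of $V[G]$. Then
every set of ordinals in $V[G]$ belongs to $V$.
\end{fact}

Under $\AC$ the conclusion means that $G\in V$, and one would like to get
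$G\in V$ from $\ZF$ alone. Schlutzenberg asks in \cite[Question 2.4]{schl}
whether this can fail, whether $V[G]$ must at least have no new wellordered
sequences from $V$, and what happens when $M=V$.

We answer these questions. The main result is Theorem \ref{tm:main}: every
Reinhardt embedding lifts to an elementary
\[ j^+:U[G]\to U, \]
where $U\sats\ZF$, $G$ is set-generic over $U$, and $U[G]$ has an
$\om$-sequence of elements of $U$ which is not in $U$. Thus excluding
$j:V[G]\to V$ for $G\notin V$ is at least as hard as refuting Reinhardt
cardinals.\footnote{A refutation of Reinhardt cardinals in $\ZF$ is claimed in
the preprint \cite{mccallum}. We have neither verified nor used it. Our
consistency results are relative ones, and Theorems \ref{tm:meas} and
\ref{tm:ground} do not assume a Reinhardt cardinal.}

If $M$ may be smaller than $V$, then a counterexample with $M$ transitive is
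equiconsistent with a measurable cardinal (Theorem \ref{tm:meas} and Corollary
\ref{cor:equi}). In that example $G$ adds a set of sets of ordinals, so Fact
\ref{fact:schl} cannot be raised by even one type. Remark \ref{rem:converse}
deals with the opposite direction, $j:V\to V[G]$.

By \cite[Theorem 4.8]{schl}, set forcing cannot produce a super Reinhardt
cardinal over a model which has none. The first part of
\cite[Question 4.1]{schl} asks whether the same holds for Reinhardt cardinals.
Corollary \ref{cor:create} shows that it does not. The version of that question
for forcing below the critical point is not settled here.

The models of \S\S\ref{sec:main}--\ref{sec:ground} are generated by towers of
generic sets, each level consisting of subsets of the previous one. Such towers
go back to Monro \cite{monro}, and were continued through the ordinals in
Karagila's Bristol model \cite{bristol}. Passing limit levels by means of a tree
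is an idea we take from Hayut and Shani \cite{hs}. Lifting embeddings to
symmetric extensions was studied by Hayut and Karagila \cite{hk} and by Karagila
and Yuan \cite{ky}. Our towers are built by Fra\"iss\'e's method. The new
ingredient is a tower which carries lifts of $j,j(j),j(j(j)),\ldots$ and which
remains generic when the first lift is forgotten (Lemmas \ref{lem:free} and
\ref{lem:rich}).

\subsection{Basic definitions}\label{subsec:basic}

We work in $\ZF$ unless we say otherwise. As in \cite{schl}, $\ZF(j)$ allows $j$
in Separation and Collection, and $\ZFR$ adds that $j:V\to V$ is a nontrivial
elementary embedding. A limit ordinal $\delta$ is \emph{inaccessible} iff there
is no cofinal $f:V_\gamma\to\delta$ with $\gamma<\delta$. \emph{Generic} always
means set-generic.

Let $(V,j)\sats\ZF(j)$. For $Z$ in a generic extension of $V$, let
\[ V(Z)=\bigcup_\alpha L(\trancl\{V_\alpha,Z\}), \]
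the least inner model of $\ZF$ containing $V\cup\{Z\}$. The \emph{classes} of
$V(Z)$ are those definable from parameters over $(V(Z),V,j)$. By reflection they
satisfy Separation and Collection, so they give a model of G\"odel--Bernays set
theory without choice. Our consistency statements refer to that class theory,
which suffices for Fact \ref{fact:schl}.

Say that $X\in V(Z)$ \emph{generates} $V(Z)$ iff each element of $V(Z)$ is
definable over some $L_\beta(\trancl\{V_\alpha,Z\})$ from $Z$ and finitely many
elements of $V\cup X$. It is enough that the elements of $\trancl\{Z\}$ be so
definable, which will be evident in each application. Code $V_\alpha$, $\beta$,
the formula and the parameters from $V$ by one $v\in V$. This gives a definable
operation $\Phi$, absolute between inner models of $\ZF$, such that
\[ V(Z)=\{\Phi(v,\vec x,Z)\mid v\in V,\ \vec x\in X^{<\om}\}
\quad\text{whenever $X$ generates $V(Z)$.} \]

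\begin{lem}\label{lem:lift}
Let $j:V\to M\sub V$ be elementary, with $M$ transitive. Suppose $X$ generates
$V(Z)$ and $k:X\to M(Z')$. Suppose that for all formulas $\varphi$, all $v\in V$
and all $\vec x\in X^{<\om}$,
\[ V(Z)\sats\varphi(v,\vec x,Z)\implies M(Z')\sats\varphi(j(v),k(\vec x),Z'). \]
Then $j^+(\Phi(v,\vec x,Z))=\Phi(j(v),k(\vec x),Z')$ defines an elementary
$j^+:V(Z)\to M(Z')$ extending $j$. It is definable from the predicates $V,j$ in
any inner model containing $V\cup\{Z,Z',k\}$.
\end{lem}
\begin{proof}
By considering negations, the implication is an equivalence. Apply it to
formulas whose arguments are elements of $V$ and values of $\Phi$.
\end{proof}

\begin{fact}[Grigorieff {\cite[Theorem B]{grig}}; see also {\cite[\S2]{usuba}}]
\label{fact:grig}
Let $V\sats\ZF$, let $V[r]$ be a generic extension, and let $Z\in V[r]$. Then
$V[r]$ is a generic extension of $V(Z)$.
\end{fact}

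We use the following standard consequence.

\begin{lem}\label{lem:generic}
Let $Z,H\in V[r]$ with $H\sub U=V(Z)$. Then $U(H)$ is a generic extension of $U$.
\end{lem}
\begin{proof}
Write $V[r]=U[K]$, with $K$ generic for a complete Boolean algebra $\BB\in U$.
Fix $a\in U$ with $H\sub a$, and a name $\dot H$ for $H$. Let $\BB_0$ be the
complete subalgebra generated by the values $\|\check x\in\dot H\|$ for
$x\in a$. Then $G=K\cap\BB_0$ is $(U,\BB_0)$-generic and $H\in U[G]$. In $U$,
the algebra $\BB_0$ arises from its generators by transfinitely closing under
complements and suprema. A supremum is in $K$ iff one of its terms is, so $G$ is
computed from $H$ by recursion along these stages. Hence $U(H)=U[G]$.
\end{proof}

\section{Embeddings of $V[G]$ into inner models of $V$}\label{sec:meas}

We begin with the easier construction. It uses equivalence classes of generic
sets in the manner of Feferman \cite{feferman}.

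\begin{tm}\label{tm:meas}
Assume $\ZFC$. Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$,
where $2^\kappa=\kappa^+$. In a generic extension of $V$ there are inner models
$N\sub U\sub W$ of $\ZF$, with $V\sub U$, such that:
\begin{enumerate}
\item $W$ is a generic extension of $U$;
\item $j$ extends to an elementary $j^+:W\to N$ which is a class of $W$;
\item $W\cut U$ contains a set of subsets of $\kappa$, and an $\om$-sequence of
elements of $U$.
\end{enumerate}
\end{tm}
\begin{proof}
Let $\PP$ consist of the partial functions $p$ from $\kappa$ to $2$ such that
$|\dom(p)\cap\mu|<\mu$ for each regular $\mu\leq\kappa$. Then $\PP\sub V_\kappa$
and $j(\PP)\cong\PP\times\QQ$, where $\QQ$ consists of the conditions with
domain inside $[\kappa,j(\kappa))$. Since $M$ is closed under
$\kappa$-sequences, descending $\kappa$-sequences in $\QQ$ have lower bounds.
Also $|j(V_{\kappa+1})|=\kappa^+$. So, by a recursion of length $\kappa^+$ in
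the full product $\QQ^\om$, we find $\langle F_n\rangle_{n<\om}\in V$ such that
$(F_0,\ldots,F_{m-1})$ is $(M,\QQ^m)$-generic for every $m$. We identify generic
filters with their unions.

Let $\langle y_n\rangle_{n<\om}$ be generic over $V$ for the finite support
product of copies of $\PP$. For $y:\kappa\to2$, let $[y]$ be the set of functions
obtained by flipping $y$ on a bounded subset of $\kappa$ lying in $V$. Put
\begin{gather*}
S_n=[y_n]\cup[1-y_n],\qquad X=\bigcup_n[y_n],\qquad
Z=\langle[y_n]\rangle_{n<\om},\\
U=V(\langle S_n\rangle_{n<\om}),\qquad W=V(Z).
\end{gather*}
Then $X\sub U\sub W$, and $[y_n]=X\cap S_n$. So $W=U(X)$, and part 1 follows
from Lemma \ref{lem:generic}.

Each $[y_n]$ is in $U$. Suppose $X\in U$. Then some condition $p$ in the generic
forces a definition of $X$ from $\langle S_n\rangle_{n<\om}$, some $v\in V$, and
$y_0,\ldots,y_{m-1}$. Take $n\geq m$ outside the support of $p$. Replacing $y_n$
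by $1-y_n$ gives another generic containing $p$, with the same parameters and a
different $X$, a contradiction. So $X,Z\notin U$, which gives part 3.

Let $z_n=y_n\cup F_n$. Let $[z_n]'$ be the set of functions obtained by flipping
$z_n$ on a bounded subset of $j(\kappa)$ lying in $M$, and let
$Z'=\langle[z_n]'\rangle_{n<\om}$. Since $\mathcal P(\kappa)^V\sub M$, we get the
same set $[z_n]'$ if we use any member of $S_n$ in place of $y_n$. Therefore
$Z'\in U$ and $N=M(Z')\sub U$. Define $k\in W$ by $k(y)=y\cup F_n$ for
$y\in[y_n]$.

For part 2 we verify the hypothesis of Lemma \ref{lem:lift}. Suppose
$W\sats\varphi(v,\vec x,Z)$ with $\vec x\in X^{<\om}$. Since $j$ fixes bounded
subsets of $\kappa$, we can absorb the flips into $v$. So we may assume that
$\vec x=(y_0,\ldots,y_{m-1})$, and that the statement is forced by a condition
$p$ in the generic with support contained in $m$. Over $M$, the condition
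$j(p)=p$ forces the corresponding statement about $j(v)$. It therefore suffices
to find $\langle z'_n\rangle_{n<\om}$, generic over $M$ for the finite support
product of copies of $j(\PP)$, with $z'_n\in[z_n]'$ for all $n$ and $z'_n=z_n$
for $n<m$.

Force over $V[\langle y_n\rangle_n]$ with the finite initial segments of
sequences satisfying these last two requirements. Such a segment of length $l$
is $(M,j(\PP)^l)$-generic: $(y_0,\ldots,y_{l-1})$ is generic over
$M[F_0,\ldots,F_{l-1}]\sub V$, and the flips are automorphisms in $M$. So every
dense set in $M$ has a member $q$ whose first $l$ coordinates are contained in
the segment. For $n\geq l$, genericity gives $z_n\rest\dom(q(n))\in M$, so some
member of $[z_n]'$ contains $q(n)$. Thus the segment can be extended to contain
$q$, as required.
\end{proof}

\begin{cor}\label{cor:equi}
The existence of a generic $G\notin V$ and an elementary $j:V[G]\to M\sub V$,
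with $M$ transitive and $V\sats\ZF$, is equiconsistent with $\ZFC$ plus a
measurable cardinal.
\end{cor}
\begin{proof}
In one direction, apply Theorem \ref{tm:meas} to the canonical inner model for a
measurable. Conversely, such a $j$ is not the identity. As $M\sub V[G]$,
induction on rank shows that $j$ moves an ordinal. If $D$ is the measure on
$\crit(j)$ derived from $j$, then $\crit(j)$ is measurable in $L[D]$.
\end{proof}

\begin{rem}\label{rem:converse}
The direction $j:V\to V[G]$, also raised in \cite{hkp} and \cite{schl}, is much
easier, and the following may be folklore. Let $\langle c_n\rangle_{n<\om}$ be a
generic sequence of Cohen reals, $A=\{c_n\mid n\geq1\}$ and $A'=A\cup\{c_0\}$.
Then $V(A')=V(A)[c_0]$ is a proper generic extension of $V(A)$. For each $m$,
the sequence $c_1,\ldots,c_m,c_0,c_{m+1},\ldots$ is a generic enumeration of
$A'$. So Lemma \ref{lem:lift}, with $k$ the inclusion, extends any elementary
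$j:V\to V$ to an elementary $V(A)\to V(A)[c_0]$. If $j$ is the identity, we get
an embedding with no critical point, from $\ZF$ alone. If $j$ is Reinhardt, we
get one with a critical point.
\end{rem}

\section{Embeddings of $V[G]$ into $V$}\label{sec:main}

Throughout this section, $(V,j)\sats\ZFR$. Let $\kappa_0=\crit(j)$,
$\kappa_{n+1}=j(\kappa_n)$ and $\lambda=\sup_n\kappa_n$. Let $e_0=j\rest\lambda$
and $e_{n+1}=j(e_n)$. Then $j(\lambda)=\lambda$. Each $e_n:\lambda\to\lambda$ is
strictly increasing, commutes with successor, and has critical point $\kappa_n$.
We write $j^m$ for the $m$-fold composite of $j$.

We will build a structure $Y$ with maps $k_0,k_1,\ldots$, where $k_n$ acts on
levels as $e_n$ does, and then realize $Y$ by generic sets. The larger model
will be generated by $Y$ with all the $k_n$, and the smaller one by $Y$ with
$k_0$ forgotten. The lift of $j$ will act on $Y$ as $k_0$.

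\subsection{Frames}

\begin{dfn}
A \emph{frame} is a set $T$, partitioned into \emph{nodes} and \emph{links}, with
the following structure.
\begin{itemize}
\item Every $x\in T$ has a \emph{level} $|x|<\lambda$. Nodes of level $0$ are
\emph{roots}.
\item For each node $x$ and $\alpha\leq|x|$, there is a node $x\rest\alpha$ of
level $\alpha$, a \emph{restriction} of $x$. We require $x\rest|x|=x$ and
$(x\rest\alpha)\rest\beta=x\rest\beta$. A node of limit level is determined by
its proper restrictions.
\item There is an \emph{incidence} relation $\ell Ex$ between links $\ell$ and
nodes $x$, which can hold only if $|x|=|\ell|$ or $|x|=|\ell|+1$.
\end{itemize}
A \emph{subframe} is a subset closed under restrictions, with the induced
structure. An \emph{embedding} is an isomorphism onto a subframe.

$T$ is \emph{complete} iff for each limit $\delta<\lambda$, every sequence of
nodes $\langle x_\alpha\rangle_{\alpha<\delta}$ with $x_\alpha=x_\beta\rest\alpha$
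for $\alpha\leq\beta<\delta$ is the sequence of proper restrictions of a node.
$T$ is \emph{small} iff it is complete and is the closure of a countable set
under restrictions. The empty frame is small.
\end{dfn}

These notions are always evaluated in $V$. A frame which is the union of finitely
many small subframes is small, since a sequence as above lies entirely in one of
them. For nodes $x,y$, let $\Delta(x,y)$ be the set of $\alpha\leq\min(|x|,|y|)$
with $x\rest\alpha=y\rest\alpha$. This is $0$ or a successor ordinal.

\begin{dfn}
An \emph{$n$-map} on a frame $T$ is an injection $k:T\to T$, sending nodes to
nodes and links to links, such that:
\begin{enumerate}
\item[(a)] $|k(x)|=e_n(|x|)$, $k(x\rest\alpha)=k(x)\rest e_n(\alpha)$, and
$\ell Ex\iff k(\ell)Ek(x)$;
\item[(b)] $k(x)=x$ whenever $|x|<\kappa_n$.
\end{enumerate}
An \emph{$m$-frame} is a frame together with an $n$-map $k_n$ for each $n\geq m$,
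such that:
\begin{enumerate}
\item[(c)] $k_lk_n=k_{n+1}k_l$ for $m\leq l\leq n$;
\item[(d)] if $k_n(x)=k_{n+1}(x)$ then $x\in\rg(k_n)$.
\end{enumerate}
A \emph{sub-$m$-frame} is a subframe which is an $m$-frame under the restricted
maps. Embeddings of $m$-frames commute with the maps. If $T$ is an $m$-frame,
then $T^+$ is the $(m+1)$-frame obtained by forgetting $k_m$.
\end{dfn}

We list the maps of an $m$-frame as $\langle k_{m+i}\rangle_{i<\om}$. So $j$ sends
an $m$-frame $T$ to an $(m+1)$-frame, and $j(k_n^T)=k_{n+1}^{j(T)}$. If $k$ is an
$n$-map and $x,y$ are nodes, then
\begin{equation}\label{eq:map}
\Delta(k(x),k(y))=e_n(\Delta(x,y)),\qquad
k(x)\rest\alpha=x\rest\alpha\ \text{ for }\alpha\leq\min(|x|,\kappa_n).
\end{equation}
(For $\alpha=\kappa_n$, use the uniqueness of limit nodes.) If $A$ is a
sub-$m$-frame of $T$, then
\begin{equation}\label{eq:closed}
k_n^{-1}[A]=A\quad\text{for all }n\geq m.
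\end{equation}
Indeed, if $y=k_n(x)\in A$ then $k_n(y)=k_{n+1}(y)$ by (c). So $y\in k_n[A]$ by
(d) in $A$, and hence $x\in A$.

Suppose $T$ and $C_i$, for $i$ in some set, are frames. Suppose
$A_i=T\cap C_i$ is a complete subframe of both $T$ and $C_i$, and the sets
$C_i\cut A_i$ are pairwise disjoint. The \emph{free amalgam} is
$D=T\cup\bigcup_iC_i$, with just those incidences which hold in one of the
\emph{pieces} $T$, $C_i$.

\begin{lem}\label{lem:amalg}
In this situation:
\begin{enumerate}
\item $D$ is a frame, and each piece is a subframe.
\item If $k:D\to D$ restricts to an $n$-map on each piece and $k^{-1}[A_i]=A_i$
for each $i$, then $k$ is an $n$-map.
\item If the pieces are $m$-frames and each $A_i$ is a common sub-$m$-frame of
$T$ and $C_i$, then $D$ is an $m$-frame.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1: Only the uniqueness of limit nodes needs checking. If $x\in C_i\cut A_i$
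has limit level, then by the completeness of $A_i$, some proper restriction of
$x$ lies in $C_i\cut A_i$. So any node with the same proper restrictions is in
$C_i$, and equals $x$.

Part 2: $k$ maps each of $C_i\cut A_i$ and $T\cut A_i$ into itself. So if two
elements lie in no common piece, neither do their images. This gives injectivity
and the preservation of non-incidence. The rest holds piece by piece.

Part 3: Use part 2 and (\ref{eq:closed}). Conditions (c) and (d) hold piece by
piece.
\end{proof}

\subsection{Recovering the first map}

Let $C$ be a small frame. As $j$ acts pointwise on countable sets, the links of
$j(C)$ are the $j(\ell)$, and its nodes are the $j(x)\rest\gamma$, for
$\ell,x\in C$. Moreover,
\begin{equation}\label{eq:j}
j(x)\rest\gamma=j(y)\rest\gamma\iff\gamma<e_0(\Delta(x,y)).
\end{equation}
A node of $j(C)$ of level $e_0(\beta)$ has the form $j(x\rest\beta)$. In
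particular, every node of level $|j(\ell)|$ or $|j(\ell)|+1$ is in $j[C]$.

\begin{lem}\label{lem:iota}
For each small $0$-frame $A$, there is an embedding of $1$-frames
$\iota:j(A)\to A^+$ such that $\iota(j(a))=k_0(a)$ for all $a\in A$.
\end{lem}
\begin{proof}
Put $\iota(j(\ell))=k_0(\ell)$ and $\iota(j(x)\rest\gamma)=k_0(x)\rest\gamma$. By
(\ref{eq:map}) and (\ref{eq:j}), this is well defined and injective. It preserves
levels and restrictions. By the preceding remark, incidence need only be compared
on $j[A]$, where (a) applies. Finally, by (c),
\[ \iota\bigl(k_{n+1}^{j(A)}(j(a))\bigr)=\iota(j(k_n(a)))=k_0k_n(a)=k_{n+1}k_0(a). \]
So $\iota$ commutes with $k_{n+1}$ on $j[A]$, and hence, by (a), on all
restrictions of members of $j[A]$.
\end{proof}

The next lemma is the central one. It says that having a map $k_0$ places no
constraint on the remaining structure.

\begin{lem}\label{lem:free}
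Let $A$ be a small $0$-frame, and $C$ a small $1$-frame with $A^+$ as a
sub-$1$-frame. Then there is a small $0$-frame $D$ such that $A$ is a
sub-$0$-frame of $D$ and $C$ is a sub-$1$-frame of $D^+$.
\end{lem}
\begin{proof}
We will glue together $C,j(C),j^2(C),\ldots$ and let $j$ itself serve as $k_0$.
Let $B$ be the set of elements of $j(C)$ of level $\leq\kappa_0$, and let
$I=j(A)\cup B$. Being a union of two complete subframes, $I$ is a complete
subframe of $j(C)$.

\begin{clm}
The map $\iota$ of Lemma \ref{lem:iota} extends to an embedding of frames
$\theta:I\to C$, with $\theta(j(x))=x$ for all $x\in C$ of level $<\kappa_0$.
\end{clm}
\begin{proof}
No link of $j(C)$ has level in $[\kappa_0,\kappa_1)$. So we can define $\zeta$ on
$B$ by $\zeta(j(\ell))=\ell$ and $\zeta(j(x)\rest\gamma)=x\rest\gamma$. Since
$\Delta(x,y)\neq\kappa_0$, for $\gamma\leq\kappa_0$ we have
$\gamma<\Delta(x,y)$ iff $\gamma<e_0(\Delta(x,y))$. So by (\ref{eq:j}), $\zeta$ is
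well defined and injective, and it is an embedding of frames. By (\ref{eq:map}),
it agrees with $\iota$ on $B\cap j(A)$.

Let $\theta=\iota\cup\zeta$. This is injective, because it preserves levels and
$B$ contains every element of $I$ of level $\leq\kappa_0$. Consider a link
$\ell\in I$ and a node $x\in I$ of level $|\ell|$ or $|\ell|+1$. Either
$|\ell|<\kappa_0$ and both are in $B$, or $|\ell|\geq\kappa_1$ and both are in
$j(A)$. So $\theta$ preserves incidence and non-incidence.
\end{proof}

Take the disjoint union of the frames $C_m=j^m(C)$ for $m<\om$, and identify each
$x\in j^m(I)\sub C_{m+1}$ with $j^m(\theta)(x)\in C_m$. Let $D$ be the result,
with the incidences coming from the $C_m$. This is a succession of free amalgams,
so $D$ is a frame having each $C_m$ as a subframe. We regard $C=C_0$ as a subset
of $D$.

Since $j^m(I)$ contains all elements of $C_{m+1}$ of level $\leq\kappa_m$, each
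element of $D$ of level $\leq\kappa_m$ lies in $C_0\cup\ldots\cup C_m$. Hence $D$
is complete. Applying the maps $j^m$ to one enumeration of a countable generating
set for $C$, we see that $D$ is small.

Let $D'=\bigcup_{m\geq1}C_m\sub D$. Now $j$ sends the sequence
$\langle C_m,j^m(I),j^m(\theta)\rangle_{m<\om}$ to its shift, and gluing the
shifted sequence yields $D'$. \emph{We identify $j(D)$ with $D'$.} Then
$C\cap D'=I$, and $D$ is the free amalgam of $C$ and $D'$. The subset $j(A)$ of
$I$ is identified, via $\iota$, with a sub-$1$-frame of $A^+$.

Define
\[ k_0(x)=j(x)\in D'\quad(x\in D),\qquad\qquad k_{n+1}=k_{n+1}^C\cup j(k_n). \]

\begin{clm}
Each $k_n$ is an $n$-map on $D$, extends $k_n^A$, and satisfies $k_n^{-1}[A]=A$.
\end{clm}
\begin{proof}
The map $k_0$ is injective and satisfies (a), by elementarity. If $|x|<\kappa_0$
then $x\in C$, and $k_0(x)=\theta(j(x))=x$. If $a\in A$ then
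$k_0(a)=\iota(j(a))=k_0^A(a)$. Suppose $k_0(x)\in A$. Then $j(x)\in C\cap D'=I$.
If $j(x)\in j(A)$ then $x\in A$. Otherwise $j(x)$ has level $\leq\kappa_0$, so
$|x|<\kappa_0$ and $x=k_0(x)\in A$.

Assume the claim for $n$. Then $j(k_n)$ is an $(n+1)$-map on $D'$, it extends
$k_{n+1}^{j(A)}$, and the preimage of $j(A)$ under it is $j(A)$. It agrees with
$k_{n+1}^C$ on $j(A)$ by Lemma \ref{lem:iota}, and on $B$ because both maps are
the identity there. So $k_{n+1}$ is well defined. The preimage of $j(A)$ under
$k_{n+1}^C$ is $j(A)$ by (\ref{eq:closed}), and the preimage of $B$ under either
map is $B$. So $k_{n+1}^{-1}[I]=I$, and $k_{n+1}$ is an $(n+1)$-map by Lemma
\ref{lem:amalg}. It extends $k_{n+1}^C$, hence also $k_{n+1}^A$. It maps
$D\cut C$ into itself, so $k_{n+1}^{-1}[A]=A$ by (\ref{eq:closed}) in $C$.
\end{proof}

We check (c) by induction on $l$. For $l=0$,
\[ k_0(k_n(x))=j(k_n(x))=j(k_n)(j(x))=k_{n+1}(k_0(x)). \]
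The identity for $(l+1,n+1)$ holds on $C$ because $C$ is a $1$-frame. It holds on
$D'$ by applying $j$ to the identity for $(l,n)$.

We check (d) by induction on $n$. Suppose $k_0(x)=k_1(x)$. If $x\notin D'$ then
$k_1(x)\in C\cut I$ while $k_0(x)\in D'$, which is impossible. So $x\in D'$, and
\[ j(x)=j(k_0)(x)\in\rg(j(k_0))=j(\rg(k_0)). \]
Therefore $x\in\rg(k_0)$. The statement for $n+1$ holds on $C$ because $C$ is a
$1$-frame, and on $D'$ by applying $j$ to the statement for $n$.
\end{proof}

\subsection{Rich frames}

\begin{dfn}
A \emph{rich $m$-frame} is an $m$-frame $Y$ with a nonempty family $\Ss$ of small
sub-$m$-frames, called \emph{supports}, such that:
\begin{enumerate}
\item $\Ss$ is directed under inclusion, has union $Y$, and contains every small
sub-$m$-frame of a support;
\item if $A\in\Ss$ is a sub-$m$-frame of a small $m$-frame $C$, then the identity
on $A$ extends to an isomorphism from $C$ onto a support.
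\end{enumerate}
We write $\Ss^+$ for the family of small sub-$(m+1)$-frames of the frames $A^+$,
for $A\in\Ss$.
\end{dfn}

\begin{lem}\label{lem:rich}\
\begin{enumerate}
\item There is a rich $0$-frame.
\item If $(Y,\Ss)$ is a rich $m$-frame, then $(Y^+,\Ss^+)$ is a rich
$(m+1)$-frame.
\item Given two rich $m$-frames, any isomorphism between supports extends to an
isomorphism of the whole $m$-frames, after forcing with a poset in $V$.
\item In a rich $m$-frame, distinct links of level $\alpha$ are incident with
different sets of nodes of level $\alpha$, and distinct nodes of level $\alpha+1$
are incident with different sets of links of level $\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1: Let $Y_0$ be empty. Given $Y_i$, consider all pairs $(A,C)$ of small
$0$-frames, where $A$ is a sub-$0$-frame of both $Y_i$ and $C$, and
$C\cut A\sub\{Y_i\}\times\lambda$. These pairs form a set. Tag the elements of
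each $C\cut A$ with $(A,C)$ to make these sets disjoint, and let $Y_{i+1}$ be the
free amalgam of $Y_i$ with all the $C$. Let $Y=\bigcup_iY_i$, and let $\Ss$
consist of the small sub-$0$-frames of the $Y_i$. The union of two supports is a
support, and every element lies in a support. Every small frame injects into
$\lambda$, so the extension property holds.

Part 2: We may assume $m=0$, since the other cases follow by applying $j^m$ to
this one. The first requirement is clear. Let $A\in\Ss^+$ be a sub-$1$-frame of
a small $1$-frame $C$. Take $A_1\in\Ss$ with $A\sub A_1$. Let $C_1$ be the free
amalgam of $A_1^+$ and (a copy of) $C$ over $A$; it is a small $1$-frame. Lemma
\ref{lem:free} gives a small $0$-frame $D$ extending $A_1$, such that $D^+$
extends $C_1$. Embed $D$ onto a member of $\Ss$, over $A_1$. This embeds $C$ onto
a member of $\Ss^+$, over $A$.

Part 3: Force with the isomorphisms between supports which extend the given one.
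By richness, any element can be added to the domain, or to the range, of a
condition.

Part 4: By part 2, we may forget finitely many maps and assume that
$\alpha+1<\kappa_m$. Let $A$ be a support containing the two elements. If they
are nodes, adjoin to $A$ a new link of level $\alpha$, incident with just the
first of them. If they are links, adjoin a new node of level $\alpha$, all of
whose restrictions are new, with just one new incidence, between this node and
the first link. Let all the maps fix the new elements. Since the maps are
injective and fix the old elements of level $\leq\alpha+1$, the result is a small
$m$-frame. Embed it over $A$.
\end{proof}

\subsection{The models}\label{subsec:models}

For a frame $T$ with set of roots $R$, let $\CC(T)$ be the forcing with finite
partial functions from $R\times\om$ to $2$. We regard a generic $r$ as assigning
a Cohen real $r(x)$ to each root $x$. By recursion on levels, treating nodes
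before links at each level, define
\begin{align*}
x^r&=(0,0,\emptyset,r(x))&&\text{for roots }x,\\
x^r&=\bigl(0,|x|,\langle(x\rest\alpha)^r\rangle_{\alpha<|x|},
\{\ell^r\mid\ell Ex,\ |\ell|<|x|\}\bigr)&&\text{for other nodes }x,\\
\ell^r&=\bigl(1,|\ell|,\{x^r\mid\ell Ex,\ |x|=|\ell|\}\bigr)&&\text{for links }\ell.
\end{align*}
Let $T^r=\{x^r\mid x\in T\}$.

\begin{lem}\label{lem:change}
Let $T,T'\in V$ be frames, and let $r$ be $(V,\CC(T'))$-generic. Let $g$ be
generic over $V[r]$ for a poset in $V$, and let $h\in V[g]$ be an isomorphism from
$T$ to $T'$. Then $r\circ h$ is $(V,\CC(T))$-generic, and $x^{r\circ h}=h(x)^r$
for all $x\in T$.
\end{lem}
\begin{proof}
By the product lemma, $r$ is generic over $V[g]$, where $h$ induces an isomorphism
between the two forcings. The equation follows by induction on levels.
\end{proof}

If $T$ is a rich $m$-frame then $x\mapsto x^r$ is injective, by induction on
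levels: use genericity for roots, uniqueness for limit nodes, and Lemma
\ref{lem:rich}(4) for the rest. So each $k_n$ induces a map $k_n^r$ on $T^r$. For
an $\om$-sequence $\vec b\in V$ of nodes, put
\[ Z(T,\vec b,r)=\bigl(T^r,\ \langle k_{m+i}^r\rangle_{i<\om},\
\langle b_i^r\rangle_{i<\om}\bigr). \]
The set $T^r$ generates $V(Z(T,\vec b,r))$.

\begin{tm}\label{tm:main}
Assume $(V,j)\sats\ZFR$. In a generic extension of $V$ there are inner models
$U\sub W$ of $\ZF$, with $V\sub U$, such that:
\begin{enumerate}
\item $W=U[G]$ for some $G$ which is set-generic over $U$;
\item $j$ extends to an elementary $j^+:W\to U$ which is a class of $W$;
\item $W\cut U$ contains an $\om$-sequence of elements of $U$, so $G\notin U$;
\item $U$ and $W$ have the same sets of ordinals.
\end{enumerate}
\end{tm}
\begin{proof}
Fix a rich $0$-frame $(Y,\Ss)$. Consider the small $1$-frame consisting of one
node of level $\kappa_0$, its restrictions, and $\om$ many extensions of it of
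level $\kappa_0+1$, with all maps the identity. It embeds onto a support of $Y^+$.
So some member of $\Ss$ contains distinct nodes $b_i$, for $i<\om$, of level
$\kappa_0+1$, with a common restriction $b$ of level $\kappa_0$. Let
$\vec b=\langle b_i\rangle_{i<\om}$, let $r$ be $(V,\CC(Y))$-generic, and put
\[ Z=Z(Y,\vec b,r),\qquad Z'=Z(Y^+,k_0\circ\vec b,r),\qquad W=V(Z),\qquad U=V(Z'). \]

Part 1: Clearly $Z'\in W$. Both $k_0^r$ and $\langle b_i^r\rangle_{i<\om}$ are
subsets of $U$, and $W=U(H)$ where $H$ is their disjoint union. Now apply Lemma
\ref{lem:generic}.

Part 2: We verify the hypothesis of Lemma \ref{lem:lift}, with $M=V$, $X=Y^r$ and
$k=k_0^r$. Suppose $W\sats\varphi(v,\vec a^{\,r},Z)$, where $v\in V$ and
$\vec a\in Y^{<\om}$. Some $s\in\CC(Y)$ contained in $r$ forces this, as a
statement about the canonical names defined from $v,Y,\vec b,\vec a$. By the
elementarity of $j$, for every $(V,\CC(j(Y)))$-generic $t$ containing $j(s)$,
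\begin{equation}\label{eq:transfer}
V(Z_t)\sats\varphi\bigl(j(v),j(\vec a)^t,Z_t\bigr),\qquad
\text{where }Z_t=Z(j(Y),j(\vec b),t).
\end{equation}

Take $A\in\Ss$ containing $\vec a$, all the $b_i$, and the roots mentioned in $s$.
Now $(j(Y),j(\Ss))$ is a rich $1$-frame by elementarity, and $(Y^+,\Ss^+)$ is one
by Lemma \ref{lem:rich}(2). Lemma \ref{lem:iota} gives an isomorphism $\iota$ from
$j(A)\in j(\Ss)$ onto a member of $\Ss^+$. By Lemma \ref{lem:rich}(3), forcing
over $V[r]$ extends it to an isomorphism of $1$-frames $h:j(Y)\to Y^+$. Thus
$h(j(x))=k_0(x)$ for all $x\in A$.

Let $t=r\circ h$, which is generic by Lemma \ref{lem:change}. Since $k_0$ fixes
roots, $t$ contains $j(s)$. Since $j(\vec b)=\langle j(b_i)\rangle_{i<\om}$, the
same lemma gives $Z_t=Z'$ and $j(\vec a)^t=k_0^r(\vec a^{\,r})$. So
(\ref{eq:transfer}) says that $U\sats\varphi(j(v),k_0^r(\vec a^{\,r}),Z')$, as
required. The resulting $j^+$ is a class of $W$ because $Z,Z',k_0^r\in W$.

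Part 3: Each $b_i^r$ is in $U$. Suppose that
\[ \langle b_i^r\rangle_{i<\om}=\Phi(v,\vec a^{\,r},Z'), \]
and let $s$, contained in $r$, force this. Take $A\in\Ss$ containing $\vec a$,
all the $b_i$, and the roots mentioned in $s$. The nodes $k_0(b_l)$ all extend
$k_0(b)$, which has level $\kappa_1$, so they have a common restriction of level
$\kappa_0+1$. Hence we can fix $i$ such that $b_i$ is not a restriction of any
$k_0(b_l)$, nor of any node in $\vec a$.

Obtain $A^-$ from $A$ by deleting $b_i$ and all nodes extending it. Then $A^-$ is
complete, since $|b_i|$ is a successor. It is countably generated: replace each
deleted generator by $b$. By (\ref{eq:map}), for $n\geq1$ the map $k_n$ preserves
both $A^-$ and $A\cut A^-$. So $A^-$ is a small sub-$1$-frame of $A^+$.

Form the free amalgam of $A^+$ with a second copy of itself over $A^-$, and embed
it into $Y^+$ over $A^+$. This gives an isomorphism between supports of $Y^+$
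which fixes $A^-$ pointwise and moves $b_i$. Extend it generically to an
automorphism $h$ of $Y^+$, and let $t=r\circ h$. Since $h$ fixes $A^-$ pointwise,
$t$ contains $s$, $\vec a^{\,t}=\vec a^{\,r}$, and $Z(Y^+,k_0\circ\vec b,t)=Z'$.
By the choice of $s$, therefore, $b_i^t=b_i^r$. But $b_i^t=h(b_i)^r\neq b_i^r$, a
contradiction.

Part 4 follows from parts 1 and 2 and Fact \ref{fact:schl}.
\end{proof}

We have not determined the exact strength of the conclusion. Goldberg
\cite{goldberg} obtains inner models with Reinhardt cardinals from some related
hypotheses.

\begin{ques}
Does the existence of an elementary $j:V[G]\to V$, with $G\notin V$, imply the
consistency of $\ZFR$? Can such a $G$ add a set of sets of ordinals?
\end{ques}

\section{Reinhardts and set forcing}\label{sec:ground}

Under $\ZFC$, Kunen \cite{kunen_sat} showed that set forcing can make a cardinal
measurable. We now obtain an analogue for Reinhardt cardinals. As in \cite{hs},
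we place a tower inside a single Cohen extension. This time we use frames with no
maps.

\begin{tm}\label{tm:ground}
Assume $\ZF$, and that the inaccessibles are bounded. Let $c$ be Cohen generic
over $V$. Then $V[c]$ is a generic extension of an inner model $U\supseteq V$ of
$\ZF$ which satisfies: ``if $\eta$ is a limit ordinal, then every elementary
$k:V_\eta\to V_{\eta'}$ is the identity on $V_\eta$''.
\end{tm}
\begin{proof}
Let $\nu$ be a limit ordinal above all inaccessibles. We use frames with levels
below $\nu$ in place of $\lambda$; the definition of $x^r$ and Lemma
\ref{lem:change} are unaffected.

We define a frame $Y$, working in $L$. Its nodes of level $\alpha<\nu$ are the
functions $x$ on $\alpha+1$ such that $x(\beta)<\om+\beta$ for all $\beta$, and
$x(\beta)\neq0$ for only finitely many $\beta$, none of them a limit. The
restriction of $x$ to level $\beta$ is its restriction, as a function, to
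$\beta+1$. Let $\mu_\alpha=|\om+\alpha|$. There are $\mu_\alpha$ nodes of level
$\alpha$, and each node of lower level has $\mu_\alpha$ extensions of level
$\alpha$. Take $\mu_\alpha$ links of level $\alpha$.

Call a link $\ell$ and a node $x$ \emph{neighbours} iff
$|x|\in\{|\ell|,|\ell|+1\}$. A \emph{task} at level $\alpha$ asks for a link of
level $\alpha$, or a node of level $\alpha$ extending a specified node of lower
level, or (if $\alpha=0$) a root. It also specifies some $n<\om$ and a finite set
$S$ of neighbours of the requested element. There are $\mu_\alpha$ tasks at level
$\alpha$, each with $\mu_\alpha$ candidates, so we can assign distinct candidates
to distinct tasks. If $z$ is assigned to a task with data $n,S$, put $\rho(z)=n$
and $d(z)=S$. Otherwise put $\rho(z)=0$ and $d(z)=\emptyset$. Let
\[ \ell Ex\iff\bigl(\rho(\ell)<\rho(x)\text{ and }\ell\in d(x)\bigr)\text{ or }
\bigl(\rho(x)<\rho(\ell)\text{ and }x\in d(\ell)\bigr). \]
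By taking $n$ large, we get:
\begin{itemize}
\item[($*$)] Given a finite $F\sub Y$, every request of the above kinds can be met
by an element outside $F$, having any prescribed incidences with its neighbours
in $F$.
\end{itemize}

Call a subframe \emph{finitary} iff it is the closure of a finite set under
restrictions. Such a subframe is complete and has finite levels. An isomorphism
$f$ between finitary subframes of $Y$ extends to one with any given $x$ in its
domain. For a link, this is ($*$). For a node $x\notin\dom(f)$, the least $\beta$
with $x\rest\beta\notin\dom(f)$ is $0$ or a successor. Use ($*$) to choose
successively the images of $x\rest\beta$, of the finitely many later restrictions
which are neighbours of links in $\dom(f)$, and of $x$. The same applies to
$f^{-1}$. So $f$ extends generically to an automorphism of $Y$.

As $Y$ has countably many roots, $c$ gives a $(V,\CC(Y))$-generic $r$ with
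$V[r]=V[c]$. By ($*$), the map $x\mapsto x^r$ is injective. Let $U=V(Y^r)$, which
is generated by $Y^r$. By Fact \ref{fact:grig}, $V[c]$ is a generic extension of
$U$. The \emph{parent} of a node of level $\alpha+1$ is its restriction to level
$\alpha$.

\setcounter{clm}{0}
\begin{clm}\label{clm:parents}
$U$ contains no infinite set $S$ whose members are of the form $y^r$, for nodes
$y$ of one successor level with pairwise distinct parents.
\end{clm}
\begin{proof}
Suppose $S=\Phi(v,\vec a^{\,r},Y^r)$ is such a set. Choose $y$ with $y^r\in S$
which is not a restriction of a node in $\vec a$. Let $s$, contained in $r$, force
that $y^r\in\Phi(v,\vec a^{\,r},Y^r)$. Let $A$ be the subframe generated by
$\vec a$, the parent of $y$, and the roots mentioned in $s$. Then $y\notin A$. By
($*$) there is $y'\notin A\cup\{y\}$ with the same parent as $y$, and the same
incidences with the links in $A$. So there is a generic automorphism $h$ which
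fixes $A$ pointwise and sends $y$ to $y'$. The generic $r\circ h$ contains $s$,
and gives the same values to $\vec a$ and $Y$ as $r$ does. Hence
$(y')^r=y^{r\circ h}\in S$, a contradiction.
\end{proof}

Suppose now that $k\in U$ is an elementary map $V_\eta^U\to V_{\eta'}^U$ other
than the identity, with $\eta$ a limit. Then $k$ has a critical point $\delta$.
As usual, $\delta$ is inaccessible in $U$, and hence in $V$, so $\delta<\nu$. Let
$X$ be the set of all $x^r$ for nodes $x$ of level $<\delta$. Then
$X\sub V_\delta^U$, so $k$ fixes $X$ pointwise.

Let $x$ be a node of level $\delta$. Then $x^r$ has rank $<\delta+\om$, so
$k(x^r)$ is defined. Its third component is a sequence of length $k(\delta)$ from
$k(X)$, in which each term lists its level and the earlier terms. The terms below
$\delta$ are the $(x\rest\alpha)^r$. Let $w_x$ be the term at position
$\delta+1$. The parent of $w_x$ lists the $(x\rest\alpha)^r$ for $\alpha<\delta$,
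and so determines $x$. The set of all $w_x$ belongs to $V_{\eta'}^U$. Thus
$V_{\eta'}^U$ satisfies that $k(X)$ has an infinite subset, lying in one successor
level, whose members have pairwise distinct parents. By elementarity, $X$ has such
a subset in $U$. This contradicts Claim \ref{clm:parents}.
\end{proof}

\begin{cor}\label{cor:create}
If $\ZFR$ is consistent, then there is a model of $\ZF$ which satisfies $\ZFR$
with respect to no embedding, but which has a set-generic extension with a
Reinhardt cardinal.
\end{cor}
\begin{proof}
Let $(V,j)\sats\ZFR$, with $\lambda$ as in \S\ref{sec:main}. If there is an
inaccessible above $\lambda$, then $j$ fixes the least one, $\delta$, and
$(V_\delta,j\rest V_\delta)\sats\ZFR$. So we may assume there is none. Let $U$ and
$c$ be as in Theorem \ref{tm:ground}. The map $\tau_c\mapsto j(\tau)_c$ is a
Reinhardt embedding of $V[c]$, definable there from $c$, $V$ and $j$. If
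$(U,k)\sats\ZFR$, then the restriction of $k$ to $V_\eta^U$, where $\eta$ is the
supremum of the critical sequence of $k$, would be an element of $U$. This
contradicts the theorem.
\end{proof}

The argument gives no bound below the critical point on the forcing which leads
from $U$ to $V[c]$. So the following part of \cite[Question 4.1]{schl} remains.

\begin{ques}
Suppose $G$ is $(V,\PP)$-generic, $(V[G],j)\sats\ZFR$ and $\PP\in V_{\crit(j)}$.
Must $(V,j\rest V)\sats\ZFR$?
\end{ques}

\end{document}
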